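\documentclass[11pt,a4paper]{amsart}

\usepackage{mathtools}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}[definition]{Example}

\theoremstyle{plain}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}

\numberwithin{equation}{section}

\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\hgt}{ht}
\newcommand{\T}{\mathcal{T}}
\newcommand{\id}{\mathrm{id}}

\allowdisplaybreaks

\begin{document}

\title{Commutative transformation semigroups of maximum order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 20M20, 20M14; Secondary 05C25, 05C05}

\begin{abstract}
Cain, Malheiro and Paulista showed that a commutative nilpotent semigroup of transformations of an $n$-element set $X$ has at most $(n)\xi=\max_t t^{n-t}$ elements. We remove the hypothesis of nilpotency. For $n\geqslant 7$, a commutative subsemigroup of the full transformation semigroup $\T(X)$ has at most $(n)\xi+1$ elements, and equality holds precisely for the null semigroups of maximum size with the identity adjoined. This settles a problem left open by Paulista and gives the clique numbers of the commuting graphs of the full and partial transformation semigroups. We also characterize the largest commutative subsemigroups that do not come from null semigroups, the largest commutative subsemigroups of every ideal of $\T(X)$, and the largest commutative nilpotent subsemigroups of every index.
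\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the size of commutative subsemigroups of the full transformation semigroup $\T(X)$ on a set $X$ with $n$ elements. For every $n$ we find the largest possible size, both in $\T(X)$ and in each of its ideals, and we list the semigroups that attain it.

The answer was known for several classes of commutative semigroups. Cameron et al.~\cite{CEF} showed that the largest null subsemigroups of $\T(X)$ have $(n)\xi=\max\{t^{n-t}:1\leqslant t\leqslant n\}$ elements. Cain, Malheiro and Paulista \cite{CMP} proved that commutative nilpotent subsemigroups obey the same bound, and that only null semigroups reach it. The closest work to ours is that of Paulista \cite{Pau}, who described the largest commutative subsemigroups that have a unique idempotent, and the largest ones that consist of idempotents. She also solved the unrestricted problem for $n\leqslant 6$, where the maximum is $2^{n-1}$. For $n\geqslant 7$ she gave a lower bound and left the problem open.

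We prove that for $n\geqslant 7$ the maximum is $(n)\xi+1$, and that it is attained only by adjoining the identity to a null semigroup of maximum size (Theorem~\ref{main}). All other constructions fall well short. For $n\geqslant 8$, a commutative subsemigroup that is neither null nor null with the identity adjoined has at most $2\,(n-1)\xi+2$ elements, and this bound is sharp (Theorem~\ref{second}). If every transformation is required to have rank at most $r$, where $r<n$, then the maximum is
\begin{displaymath}
\max\Biggl\{\,\max_{1\leqslant t\leqslant r}t^{n-t},\ \sum_{j=0}^{r-1}\binom{n-1}{j}\Biggr\}
\end{displaymath}
(Theorem~\ref{ideals}). We also sharpen the theorem of \cite{CMP} within the nilpotent class, by finding the largest commutative nilpotent subsemigroups of each index (Theorem~\ref{index}).

Our main theorem has a counterpart in the symmetric inverse semigroup. There, Ara\'ujo, Bentz and Konieczny \cite{ABK} found that the largest commutative subsemigroup consists of idempotents when $n\leqslant 9$, and that for $n\geqslant 10$ the largest ones are nilpotent semigroups with the identity adjoined. Questions of the same kind were answered by Burns and Goldsmith \cite{BG} for abelian permutation groups, by Biggs, Rankin and Reis \cite{BRR} for nilpotent subsemigroups of $\T(X)$ that need not be commutative, and by Gray and Mitchell \cite{GM} for completely simple and inverse subsemigroups, among others. Our results also give the clique numbers of the commuting graphs of the ideals of $\T(X)$, whose diameters were found by Ara\'ujo, Kinyon and Konieczny \cite{AKK}.

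Section~\ref{sec:prelim} fixes notation and collects some elementary facts. In Section~\ref{sec:split} we use an idempotent to embed a commutative transformation semigroup in a product of two others, acting on smaller sets. Section~\ref{sec:nil} deals with nilpotent semigroups. It builds on two ideas from \cite{CMP}, namely the tree of words attached to a semigroup and the restriction that commutativity places on its branchings. These tools are applied to $\T(X)$ in Section~\ref{sec:main} and to its ideals in Section~\ref{sec:ideals}. Section~\ref{sec:cor} gives the consequences for partial transformations and commuting graphs. The proofs are self-contained, and the known cases $n\leqslant 6$ are recovered in the course of an induction.

\section{Preliminaries}\label{sec:prelim}

Throughout, $X$ is a finite set with $n\geqslant 2$ elements, maps are written on the right, and $\id$ is the identity map. The \emph{rank} of $\beta\in\T(X)$ is $|\im\beta|$. For $r\geqslant 1$, the transformations of rank at most $r$ form an ideal $J_r(X)$, which is all of $\T(X)$ when $r\geqslant n$. A semigroup $S$ with a zero $0$ is \emph{nilpotent} if $S^d=\{0\}$ for some $d\geqslant 1$. The least such $d$ is its \emph{index}, and $S$ is \emph{null} if its index is at most $2$.

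For positive integers $n$ and $r$ we define
\begin{gather*}
(n,r)\xi=\max\{t^{n-t}:1\leqslant t\leqslant r\},\qquad
(n,r)\sigma=\sum_{j=0}^{r-1}\binom{n-1}{j},\\
(n,r)\varphi=\max\{2^{n-1},\,(n,r)\xi+1\}.
\end{gather*}
These numbers do not depend on $r$ once $r\geqslant n$, and we write $(n)\xi=(n,n)\xi$ and $(n)\varphi=(n,n)\varphi$. As in \cite{CEF}, $(n)\alpha$ is the largest $t\leqslant n$ with $t^{n-t}=(n)\xi$. The first values are as follows.
\begin{displaymath}
\begin{array}{c|cccccccc}
n&2&3&4&5&6&7&8&9\\ \hline
(n)\alpha&2&2&2&3&3&3&4&4\\
(n)\xi&1&2&4&9&27&81&256&1024\\
(n)\varphi&2&4&8&16&32&82&257&1025
\end{array}
\end{displaymath}

\begin{lemma}\label{numbers}
\begin{enumerate}
\item If $n\geqslant 3$, then the maximum that defines $(n,r)\xi$ is attained only at $t=\min\{r,(n)\alpha\}$.
\item If $n\geqslant 7$ and $r\geqslant 3$, then $(n,r)\xi\geqslant 3\,(n-1,r)\xi$ and $(n,r)\xi>2\,(n-1,r)\varphi\geqslant 2^{n-1}$. In particular, $(n,r)\varphi=(n,r)\xi+1$.
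\item If $a,b\geqslant k\geqslant 2$, then $(a,r)\varphi\cdot(b,r)\varphi\leqslant(k,r)\varphi\cdot(a+b-k,r)\varphi$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $t\mapsto(n-t)\log t$ is strictly concave for $t\geqslant 1$. Hence the sequence $t^{n-t}$ strictly increases and then strictly decreases, except for a possible tie $t^{n-t}=(t+1)^{n-t-1}$ at its maximum, with $t<n$. Since $t$ and $t+1$ are coprime, such a tie forces $t=1$ and $n=2$. This proves (1).

Let $n\geqslant 7$ and $r\geqslant 3$. As $3^{n-4}>2^{n-3}$, we have $(n-1,r)\xi=t^{n-1-t}\geqslant 27$ for some $t$ with $3\leqslant t\leqslant r$. Thus $(n,r)\xi\geqslant 3\,(n-1,r)\xi>2\,(n-1,r)\xi+2$. We also have $(n,r)\xi\geqslant 3^{n-3}>2^{n-1}$, and (2) follows.

Each of the sequences $u_m=2^{m-1}$ and $u_m=t^{m-t}+1$ satisfies $u_m^2\leqslant u_{m-1}u_{m+1}$, in the second case because $t+t^{-1}\geqslant 2$. This property passes to the pointwise maximum of finitely many positive sequences. So the ratio $(m+1,r)\varphi/(m,r)\varphi$ is a non-decreasing function of $m$. Both $(a,r)\varphi/(k,r)\varphi$ and $(a+b-k,r)\varphi/(b,r)\varphi$ are products of $a-k$ consecutive ratios, starting at $m=k$ and $m=b$ respectively. This gives (3).
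\end{proof}

Two families of commutative semigroups, studied in \cite{CEF} and \cite{Pau}, occur throughout the paper. For $x\in T\subseteq X$, let
\begin{align*}
N_{x,T}&=\{\beta\in\T(X):T\beta=\{x\}\text{ and }\im\beta\subseteq T\},\\
\Gamma_x&=\{\beta\in\T(X):y\beta\in\{x,y\}\text{ for all }y\in X\}.
\end{align*}
The semigroup $N_{x,T}$ is null and has $|T|^{n-|T|}$ elements. Any null subsemigroup of $\T(X)$ whose zero is the constant map with value $x$ lies in $N_{x,T}$, where $T$ is the union of the images of its elements. The semigroup $\Gamma_x$ consists of $2^{n-1}$ commuting idempotents, and $(n,r)\sigma$ of them have rank at most $r$. In both semigroups, $x$ is the only point fixed by every element.

The case $r=n$ of the next lemma is due to Paulista \cite{Pau}.

\begin{lemma}\label{semilattice}
Let $2\leqslant r\leqslant n$, and let $S$ be a commutative subsemigroup of $J_r(X)$ consisting of $(n,r)\sigma$ idempotents. Then $S=\Gamma_x\cap J_r(X)$ for some $x\in X$.
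\end{lemma}

\begin{proof}
If $e,f\in S$ have the same image, then $e=ef=fe=f$. Choose $x$ in the image of the product of all elements of $S$. By commutativity, $x$ lies in the image of every element of $S$, and so is fixed by it. There are exactly $(n,r)\sigma$ subsets of $X$ of size at most $r$ that contain $x$, so each of them is the image of an element of $S$. For $y\neq x$, let $e_y\in S$ have image $\{x,y\}$. Then $y\beta=ye_y\beta=y\beta e_y\in\{x,y\}$ for all $\beta\in S$. Hence $S\subseteq\Gamma_x\cap J_r(X)$, and the two sets have the same size.
\end{proof}

\begin{lemma}\label{constant}
If every idempotent of a commutative subsemigroup $S$ of $\T(X)$ has rank $1$, then $S$ is nilpotent and its zero has rank $1$.
\end{lemma}

\begin{proof}
Distinct constant maps do not commute, so $S$ has exactly one idempotent $e$. It is a zero, since $e\beta=\beta e=e$ for all $\beta\in S$. Every element has an idempotent power, so there is a $k$ such that $\beta^k=e$ for all $\beta\in S$. A product of $k|S|$ elements contains some factor at least $k$ times, and therefore equals $e$.
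\end{proof}

\section{Decomposition along an idempotent}\label{sec:split}

Let $S$ be a commutative subsemigroup of $\T(X)$, let $e\in S$ be an idempotent, and put $Y=\im e$. For $\beta\in S$ we have $Y\beta=X\beta e\subseteq Y$, so $\beta$ restricts to a map $\beta'\in\T(Y)$. It also induces a map $\beta''$ on the set $Z=(X\setminus Y)\cup\{*\}$ obtained by collapsing $Y$ to a new point $*$. Explicitly, $\beta''$ fixes $*$, and for $y\in X\setminus Y$ we have $y\beta''=y\beta$ if $y\beta\notin Y$, and $y\beta''=*$ otherwise. The maps $\beta\mapsto\beta'$ and $\beta\mapsto\beta''$ are homomorphisms. Their images are commutative subsemigroups $S'\subseteq\T(Y)$ and $S''\subseteq\T(Z)$. Note that $|Y|+|Z|=n+1$.

Collapsing $Y$ forgets where in $Y$ a point is sent. The next result shows that this information can be recovered from $\beta'$.

\begin{proposition}\label{split}
With the notation above, the following hold.
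\begin{enumerate}
\item If $\beta\in S$, $y\in X\setminus Y$ and $y\beta''=*$, then $y\beta=(ye)\beta'$.
\item The homomorphism $S\to S'\times S''$ given by $\beta\mapsto(\beta',\beta'')$ is injective.
\item We have $\rank\beta=\rank\beta'+\rank\beta''-1$ for all $\beta\in S$.
\end{enumerate}
\end{proposition}

\begin{proof}
The idempotent $e$ fixes every point of $Y$. So if $y\beta\in Y$, then $y\beta=y\beta e=(ye)\beta$, which proves (1). At every other point of $X$, the value of $\beta$ is its value under $\beta'$ or $\beta''$, so (2) follows. By (1), $\im\beta\cap Y=\im\beta'$. Moreover, $\im\beta\setminus Y=\im\beta''\setminus\{*\}$ and $*\in\im\beta''$. This proves (3).
\end{proof}

\begin{example}
Let $X=\{1,2,3,4\}$, and write each transformation as the list of its values. Take $S=\{1234,\,1223,\,1222,\,1111\}$ and $e=1222$. Then $Y=\{1,2\}$, and $S'$ consists of the identity and a constant map. The semigroup $S''$ acts on $\{*,3,4\}$ and consists of the identity, a constant map, and the map $4\mapsto 3\mapsto *$. Thus $S$ occupies four of the six elements of $S'\times S''$. For $\beta=1223$, both $\beta'$ and $\beta''$ have rank $2$, while $\beta$ has rank $3$.
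\end{example}

\section{Commutative nilpotent subsemigroups of $\T(X)$}\label{sec:nil}

Proposition~\ref{split} gives no reduction when all idempotents have rank $1$ or $n$. The elements that are not permutations then form a nilpotent semigroup, if there are any. In this section we bound the size of such a semigroup when its ranks are restricted, when it commutes with a non-trivial permutation, and when its index is prescribed.

Up to and including Proposition~\ref{permutation}, $S$ is a commutative nilpotent subsemigroup of $\T(X)$ whose zero is the constant map with value $x_0$. Every element of $S$ fixes $x_0$. We write $U=\bigcup_{\beta\in S}\im\beta$.

\begin{definition}
The \emph{height} $\hgt(x)$ of $x\in X$ is the least $k\geqslant 1$ such that $xS^k=\{x_0\}$. Two points $y,z\in X$ are \emph{twins} if $y\beta=z\beta$ for all $\beta\in S$. The classes of this equivalence relation are the \emph{twin classes}, and $K_0$ denotes the class of $x_0$. The \emph{width} of $S$ is the maximum of $|K\cap U|$ over all twin classes $K$.
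\end{definition}

Heights carry the same information as the $S$-partition of \cite{CMP}. Twins have the same height, and $K_0$ is the set of points of height $1$. If $\hgt(x)\geqslant 2$, then $\hgt(x\beta)<\hgt(x)$ for all $\beta\in S$. If $|S|\geqslant 2$, then $S$ has index $d\geqslant 2$, and some point $x\beta_1\cdots\beta_{d-1}$ is different from $x_0$. This point and $x_0$ both lie in $K_0\cap U$. Hence
\begin{equation}\label{width}
|S|\geqslant 2\quad\text{implies that}\quad |K_0\cap U|\geqslant 2,
\end{equation}
and in that case the width is at least $2$.

\begin{definition}
Let $A$ be a non-empty subset of $S$. A point $y$ \emph{controls} a point $x$ in $A$ if $\hgt(y)\leqslant\hgt(x)$ and any two elements of $A$ that agree at $y$ also agree at $x$. A set $Q\subseteq X$ is a \emph{base} of $A$ if every point of $X$ is controlled by a point of $Q\cup\{x_0\}$.

Given a base $Q$, list its points as $y_1,\ldots,y_q$ in non-decreasing order of height, and attach to each $\beta\in A$ the word $w_\beta=(y_1\beta)\cdots(y_q\beta)$. The \emph{tree} of $A$ has as vertices the prefixes of these words, with an arc labelled $z$ from $v$ to $vz$ whenever $z\in X$ and $vz$ is a vertex.
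\end{definition}

Every point controls its twins, and $x_0$ controls each point at which all elements of $A$ agree. In particular, we obtain a base of $S$ by choosing one point from each twin class other than $K_0$. The following lemma is a version of \cite[Lemma~3.6]{CMP}, adapted to bases.

\begin{lemma}\label{tree}
Suppose that $S$ has width $t$ and that $A\subseteq S$ has a base of size $q$. Then the tree of $A$ has $|A|$ leaves, and the labels of the arcs leaving any one vertex are twins that lie in $U$. Consequently $|A|\leqslant t^q$, and if equality holds then every vertex that is not a leaf has outdegree $t$.
\end{lemma}

\begin{proof}
Two elements of $A$ with the same word agree on $Q\cup\{x_0\}$, and hence on $X$. So there are $|A|$ leaves.

Suppose that $\beta,\gamma\in A$ agree at $y_1,\ldots,y_{i-1}$, and let $\delta\in S$. The point $y_i\delta$ is either $x_0$ or of smaller height than $y_i$. It is therefore controlled by one of $x_0,y_1,\ldots,y_{i-1}$, and so
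\begin{displaymath}
(y_i\beta)\delta=(y_i\delta)\beta=(y_i\delta)\gamma=(y_i\gamma)\delta.
\end{displaymath}
Thus $y_i\beta$ and $y_i\gamma$ are twins, and both lie in $U$. It follows that every outdegree is at most $t$. Since all leaves are at distance $q$ from the root, the last assertion follows.
\end{proof}

We first restrict the ranks. For $r=n$, the next theorem is the result of \cite{CMP} for a zero of rank $1$.

\begin{theorem}\label{nilrank}
Let $n\geqslant 3$ and $r\geqslant 2$, and suppose that $S\subseteq J_r(X)$. Then $|S|\leqslant(n,r)\xi$. Equality holds if and only if $S=N_{x_0,T}$ for some $T$ with $|T|=\min\{r,(n)\alpha\}$.
\end{theorem}

\begin{proof}
The semigroups $N_{x_0,T}$ in the statement lie in $J_r(X)$ and have $(n,r)\xi\geqslant 2$ elements. We may therefore assume that $|S|\geqslant 2$, so that $S$ has width $t\geqslant 2$. Form the tree of $S$ from a base with one point in each twin class other than $K_0$. Some class has at least $t$ points, so this base has size $q\leqslant n-t$.

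Suppose first that $t\leqslant r$. By Lemma~\ref{tree}, $|S|\leqslant t^{n-t}\leqslant(n,r)\xi$. If $|S|=(n,r)\xi$, then $t=\min\{r,(n)\alpha\}$ and $q=n-t$. Thus one twin class has $t$ points and the others are singletons. By \eqref{width} the large class is $K_0$, and the base is $X\setminus K_0$. Every vertex that is not a leaf has outdegree $t\geqslant 2$, so all labels lie in $K_0$. Hence $S\subseteq N_{x_0,K_0}$, and comparing sizes gives equality.

Suppose now that $t>r$. For a vertex $v$, let $L_v$ be the set formed by $x_0$ and the letters of $v$. It is contained in the image of an element of $S$, so $|L_v|\leqslant r$. If $v$ has length $\ell$ and $|L_v|=u$, we give $v$ the weight
\begin{displaymath}
\binom{t-u}{r-u}r^{q-\ell}.
\end{displaymath}
We claim that the total weight of the children of $v$ is at most the weight of $v$. If $u=r$, then all arcs leaving $v$ have labels in $L_v$. So there are at most $r$ children, each of weight $r^{q-\ell-1}$, as required. If $u<r$, put $a=\binom{t-u}{r-u}$ and $b=\binom{t-u-1}{r-u-1}$, so that $(t-u)b=(r-u)a$ and $b\leqslant a$. Let $j\leqslant u$ be the number of arcs leaving $v$ with labels in $L_v$. There are at most $t-j$ other arcs, so the total weight of the children is at most $r^{q-\ell-1}$ times
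\begin{displaymath}
ja+(t-j)b\leqslant ua+(t-u)b=ra.
\end{displaymath}
This proves the claim.

Every leaf has weight at least $1$, and the leaf $x_0^q$, which comes from the zero of $S$, has weight $\binom{t-1}{r-1}>1$. So $|S|$ is strictly less than the weight of the root. Since $\binom{t-1}{r-1}=\prod_{i=1}^{t-r}\frac{r-1+i}{i}\leqslant r^{t-r}$, we conclude that
\begin{displaymath}
|S|<\binom{t-1}{r-1}r^{q}\leqslant r^{t-r}r^{n-t}=r^{n-r}\leqslant(n,r)\xi.\qedhere
\end{displaymath}
\end{proof}

Commuting with a non-trivial permutation costs at least as much as losing a point of $X$.

\begin{proposition}\label{permutation}
If a permutation $g\neq\id$ of $X$ commutes with every element of $S$, then $|S|\leqslant(n-1)\xi$.
\end{proposition}

\begin{proof}
Let $t$ be the width of $S$. By Lemma~\ref{tree}, it is enough to find a base of $S$ with at most $n-1-t$ points.

Since $g$ commutes with the zero, it fixes $x_0$. The identity $(yg)\beta=(y\beta)g$ then shows that $g$ preserves heights, that it permutes the twin classes, and that $y$ controls $yg$ for every $y\in X$. Choose one point from each class other than $K_0$. This gives a base $Q$ with $|Q|\leqslant n-t$.

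Suppose that $Kg\neq K$ for some class $K$. Neither $K$ nor $Kg$ is $K_0$, and the point chosen in $K$ controls all of $Kg$. Deleting from $Q$ the point chosen in $Kg$ leaves a base of the required size.

Suppose instead that $g$ fixes every class. Then $y\beta g=yg\beta=y\beta$ for all $y\in X$ and $\beta\in S$, so $g$ fixes $U$ pointwise. Take $y$ with $yg\neq y$. The points $y$ and $yg$ are twins, and both are moved by $g$, so they lie outside $U$. Let $K$ be a class with $|K\cap U|=t$. If we remove from $X$ the point $yg$ and $t-1$ points of $K\cap U$, the remaining set still meets every class. So there are at most $n-t$ classes, and $|Q|\leqslant n-1-t$.
\end{proof}

We turn to semigroups of a given index, and begin with a construction.

\begin{definition}\label{chain}
Let $d\geqslant 2$ and $x_0\in T\subseteq X$. Choose distinct points $p_0,\ldots,p_{d-2}$ in $X\setminus T$ and a point $p_{d-1}\in T\setminus\{x_0\}$, and put $p_i=x_0$ for $i\geqslant d$. Let $R=X\setminus(T\cup\{p_0,\ldots,p_{d-2}\})$. Consider the set of all $\beta\in\T(X)$ such that $T\beta=\{x_0\}$, $R\beta\subseteq T$, and one of the following holds:
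\begin{enumerate}
\item[(a)] there is a $j\in\{1,\ldots,d-2\}$ such that $p_i\beta=p_{i+j}$ for all $i\geqslant 0$;
\item[(b)] $p_0\beta\in T$, and $p_i\beta=x_0$ for all $i\geqslant 1$.
\end{enumerate}
We call this set a \emph{shift semigroup} with parameters $(d,|T|)$.
\end{definition}

A product of two of these maps is the constant map with value $x_0$, unless both are of type (a). If they are of type (a), with shifts $j$ and $j'$, then their product in either order sends $T\cup R$ to $x_0$ and $p_i$ to $p_{i+j+j'}$, and so is of type (a) or (b). It follows that a shift semigroup is a commutative nilpotent semigroup of index $d$. For $d=2$ it is $N_{x_0,T}$. If $|T|=t$, then it has $(t+d-2)t^{n-t-d+1}$ elements. Accordingly, for $2\leqslant d\leqslant n-1$ we define
\begin{displaymath}
(n,d)\nu=\max\{(t+d-2)\,t^{n-t-d+1}:2\leqslant t\leqslant n-d+1\}.
\end{displaymath}

\begin{example}
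Let $X=\{0,\ldots,5\}$, $x_0=0$, $T=\{0,1,2\}$ and $(p_0,p_1,p_2)=(4,3,1)$. Written as lists of values, the elements of the shift semigroup are the three maps $00013b$ and the nine maps $0000ab$, where $a,b\in T$. The twin classes are $T$, $\{3\}$, $\{5\}$ and $\{4\}$, of heights $1$, $2$, $2$ and $3$, and the width is $3$. The base $3,5,4$ gives the words $1b3$ and $0ba$, so all labels at branchings of the tree lie in $T$. This semigroup has index $3$ and $(6,3)\nu=12$ elements, whereas $(6)\xi=27$.
\end{example}

\begin{theorem}\label{index}
Let $S$ be a commutative nilpotent subsemigroup of $\T(X)$ of index $d\geqslant 2$, with a zero of any rank. Then $d\leqslant n-1$ and $|S|\leqslant(n,d)\nu$. Equality holds if and only if $S$ is a shift semigroup with parameters $(d,t)$, where $t$ attains the maximum that defines $(n,d)\nu$.
\end{theorem}

\begin{proof}
Assume first that the zero of $S$ is the constant map with value $x_0$, and let $t\geqslant 2$ be the width of $S$. Choose $p_0\in X$ and $\beta_1,\ldots,\beta_{d-1}\in S$ such that $p_0\beta_1\cdots\beta_{d-1}\neq x_0$, and put $p_i=p_0\beta_1\cdots\beta_i$. Then $\hgt(p_i)=d-i$ for $0\leqslant i\leqslant d-1$. Let $V=p_0S$, $k=|V|$ and $W=V\cup\{p_0\}$. Points of $U$ have height at most $d-1$, so no twin of $p_0$ lies in $U$, and $|W|=k+1$. The set $V$ contains $x_0,p_1,\ldots,p_{d-1}$, so $k\geqslant d$.

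For $v\in V$, let $A_v=\{\beta\in S:p_0\beta=v\}$. If $\beta\in A_v$ and $\delta\in S$, then $(p_0\delta)\beta=v\delta$. Thus all elements of $A_v$ agree on $W$, and hence on every twin class that meets $W$. Let $q$ be the number of twin classes disjoint from $W$. Choosing one point from each of them gives a base of $A_v$, so Lemma~\ref{tree} yields
\begin{equation}\label{ktq}
|S|\leqslant kt^q.
\end{equation}

Let $K$ be a twin class with $|K\cap U|=t$. Then $p_0\notin K$, and $j=|K\cap V|$ is at most $t$. If $j=0$, then $0\leqslant q\leqslant n-(k+1)-(t-1)$. So $t\leqslant n-d$ and
\begin{displaymath}
|S|\leqslant kt^{n-k-t}\leqslant dt^{n-d-t}<(t+d-2)t^{n-t-d+1}.
\end{displaymath}
Suppose that $j\geqslant 1$. At most one of $p_1,\ldots,p_{d-1}$ lies in $K$, since their heights are distinct. Hence $k=j+d-2+i$ for some $i\geqslant 0$. The class $K$ meets $W$ and has at least $t-j$ points outside $W$, so
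\begin{displaymath}
0\leqslant q\leqslant n-(k+1)-(t-j)=n-t-d+1-i.
\end{displaymath}
Therefore $t\leqslant n-d+1$, and \eqref{ktq} gives
\begin{displaymath}
|S|\leqslant(j+d-2+i)\,t^{n-t-d+1-i}\leqslant(t+d-2)\,t^{n-t-d+1},
\end{displaymath}
where the last inequality is strict unless $j=t$ and $i=0$. In both cases $d\leqslant n-1$ and $|S|\leqslant(n,d)\nu$.

Suppose that $|S|=(n,d)\nu$. Then $t$ attains the maximum, and we have $j=t$, $i=0$ and $q=|X\setminus W|$. So every point outside $W$ is a twin class by itself. It follows that $K\subseteq V$, $|K|=t$ and $|V\setminus K|=d-2$. If $K\neq K_0$, then $V\setminus K$ would contain $x_0$ and at least $d-2$ of the points $p_1,\ldots,p_{d-1}$, which is impossible. Hence $K=K_0$ and $V=K_0\cup\{p_1,\ldots,p_{d-2}\}$, and $K_0$ is the only twin class with more than one point. Since equality holds in \eqref{ktq}, every vertex that is not a leaf has outdegree $t$ in the tree of each $A_v$. Thus $(X\setminus W)\beta\subseteq K_0$ for all $\beta\in S$.

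It remains to find the action of $\beta\in S$ on the points $p_i$, where we put $p_i=x_0$ for $i\geqslant d$. If $p_0\beta\in K_0$, then $p_i\beta=(p_0\beta)\beta_1\cdots\beta_i=x_0$ for $1\leqslant i\leqslant d-1$, which is condition (b) of Definition~\ref{chain}. Otherwise $d\geqslant 3$ and $p_0\beta=p_m$ with $1\leqslant m\leqslant d-2$. By commutativity, each $p_0\beta_l$ is sent to $p_{d-1}\neq x_0$ by a product of $d-2$ elements. So it is a point of $V$ of height $d-1$, and must be $p_1$. The maps $\beta_l$ therefore agree on the $S$-invariant set $W$, and $p_i=p_0\beta_1^i$ for all $i\geqslant 1$. Hence $p_i\beta=p_m\beta_1^i=p_{i+m}$, which is condition (a). Thus $S$ is contained in a shift semigroup with $T=K_0$, and the two have the same size.

Finally, assume that the zero $e$ of $S$ has rank at least $2$, and apply Proposition~\ref{split} to $e$. Every element of $S$ fixes $\im e$ pointwise, so $S'$ is trivial and $S\cong S''$. The zero of $S''$ has rank $1$, and $S''$ acts on $n'<n$ points. By the case already treated, $d\leqslant n'-1$ and $|S|\leqslant(n',d)\nu<(n,d)\nu$.
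\end{proof}

If $d\geqslant 3$ and $t\geqslant 2$, then $t+d-2\leqslant(t+1)t^{d-3}\leqslant\frac32t^{d-2}$. Hence
\begin{equation}\label{nonnull}
(n,d)\nu\leqslant\tfrac32\,(n-1)\xi\qquad\text{for }3\leqslant d\leqslant n-1.
\end{equation}
By Lemma~\ref{numbers}(2), for $n\geqslant 7$ every commutative nilpotent subsemigroup of $\T(X)$ with more than $\frac12(n)\xi$ elements is therefore null.

\section{Commutative subsemigroups of $\T(X)$ of maximum order}\label{sec:main}

We now consider arbitrary commutative subsemigroups of $\T(X)$. Call such a semigroup \emph{almost null} if it is contained in $N_{x,T}\cup\{\id\}$ for some $x\in T\subseteq X$. We start with the semigroups to which Proposition~\ref{split} cannot usefully be applied.

\begin{proposition}\label{local}
Let $n\geqslant 3$, and let $M$ be a commutative subsemigroup of $\T(X)$ that contains $\id$ and whose idempotents all have rank $1$ or $n$. If $M$ is not almost null, then $|M|<2\,(n-1)\varphi$.
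\end{proposition}

\begin{proof}
Let $G$ be the group of permutations in $M$, and let $S=M\setminus G$. As $G$ is abelian, each of its elements is determined by its values at one point from each orbit. So if the orbits have sizes $s_1,\ldots,s_m$, then
\begin{displaymath}
|G|\leqslant s_1\cdots s_m\leqslant 2^{s_1-1}\cdots 2^{s_m-1}=2^{n-m}.
\end{displaymath}
If $m=1$, then $|G|\leqslant n<2^{n-1}$. Thus $|G|<2^{n-1}\leqslant 2\,(n-1)\varphi$ in all cases, and we may assume that $S\neq\emptyset$.

By Lemma~\ref{constant}, $S$ is a nilpotent semigroup whose zero is constant. The value of this constant map is fixed by $G$, so $m\geqslant 2$. If $G\neq\{\id\}$, then Proposition~\ref{permutation} gives
\begin{displaymath}
|M|\leqslant 2^{n-2}+(n-1)\xi<2\,(n-1)\varphi.
\end{displaymath}
If $G=\{\id\}$, then $S$ has index at least $3$, because $M$ is not almost null. By Theorem~\ref{index} and \eqref{nonnull}, $|M|\leqslant 1+\frac32(n-1)\xi<2\,(n-1)\varphi$.
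\end{proof}

One more family is needed. For $x\in T\subseteq X$ and $y\in X\setminus T$, let $E_{x,T,y}$ be the set of all $\beta\in\T(X)$ such that $y\beta\in\{x,y\}$ and the restriction of $\beta$ to $X\setminus\{y\}$ belongs to the subsemigroup $N_{x,T}\cup\{\id\}$ of $\T(X\setminus\{y\})$. For $n\geqslant 3$, this is a commutative semigroup with $2(|T|^{n-1-|T|}+1)$ elements.

\begin{theorem}\label{second}
Let $n\geqslant 3$, and let $S$ be a commutative subsemigroup of $\T(X)$ that is not almost null. Then $|S|\leqslant 2\,(n-1)\varphi$. Equality holds if and only if
\begin{enumerate}
\item $n\leqslant 7$ and $S=\Gamma_x$ for some $x\in X$; or
\item $n\geqslant 8$ and $S=E_{x,T,y}$ for some $x,T,y$ with $|T|=(n-1)\alpha$.
\end{enumerate}
\end{theorem}

This is proved together with our main theorem, whose first two parts are due to Paulista \cite{Pau}.

\begin{theorem}\label{main}
The maximum size of a commutative subsemigroup of $\T(X)$ is $(n)\varphi$, which equals $2^{n-1}$ for $2\leqslant n\leqslant 6$ and $(n)\xi+1$ for $n\geqslant 7$. The commutative subsemigroups of this size are:
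\begin{enumerate}
\item for $n=2$, the symmetric group on $X$ and the semigroups $\Gamma_x$;
\item for $3\leqslant n\leqslant 6$, the semigroups $\Gamma_x$;
\item for $n\geqslant 7$, the semigroups $N_{x,T}\cup\{\id\}$ with $|T|=(n)\alpha$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorems~\ref{second} and~\ref{main}]
We use induction on $n$. For $n=2$, Theorem~\ref{main} holds because the transposition and the two constant maps are pairwise non-commuting. Let $n\geqslant 3$, and assume that Theorem~\ref{main} holds for all sets of size between $2$ and $n-1$.

We first prove Theorem~\ref{second} for $X$. The semigroups listed there have $2\,(n-1)\varphi$ elements. They contain an idempotent of rank $2$, so they are not almost null. Now let $S$ be as in the statement. Adjoining $\id$ preserves the hypotheses, so it is enough to prove the bound, and to find the cases of equality, when $\id\in S$. By Proposition~\ref{local} we may assume that $S$ contains an idempotent $e$ of rank $a$, with $2\leqslant a\leqslant n-1$. We use the notation of Section~\ref{sec:split} and put $b=|Z|=n+1-a$, so that $2\leqslant b\leqslant n-1$. Then
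\begin{align*}
|S|&\leqslant|S'|\,|S''|&&\text{[by Proposition~\ref{split}(2)]}\\
&\leqslant(a)\varphi\cdot(b)\varphi&&\text{[by the induction hypothesis]}\\
&\leqslant 2\,(n-1)\varphi.&&\text{[by Lemma~\ref{numbers}(3), with $r=n$ and $k=2$]}
\end{align*}

Suppose that equality holds throughout. Then $S'$ and $S''$ have maximum size, and every pair in $S'\times S''$ comes from an element of $S$. Since $\id\in S''$, each element of $S'$ is the restriction of some $\beta\in S$ that fixes $X\setminus Y$ pointwise. For such a $\beta$ and $y\in X\setminus Y$, we have $(ye)\beta=y\beta e=ye$. So $ye$ is fixed by all of $S'$. Also, $*$ is fixed by all of $S''$. Therefore neither semigroup is the symmetric group of degree $2$. By the induction hypothesis, $S'$ is of the form $\Gamma_x$ or $N_{x,T}\cup\{\id\}$, and $S''$ is of the form $\Gamma_*$ or $N_{*,T}\cup\{\id\}$.

As $x$ is the only common fixed point of $S'$, we get $ye=x$ for all $y\in X\setminus Y$. By Proposition~\ref{split}(1), $y\beta=x$ whenever $y\beta''=*$. So if we identify $*$ with $x$, then $X=Y\cup Z$ and $Y\cap Z=\{x\}$, and
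\begin{displaymath}
S=\{\beta\in\T(X):\beta|_Y\in S'\text{ and }\beta|_Z\in S''\}.
\end{displaymath}
If $n\leqslant 7$, then $a,b\leqslant 6$. Both factors are then of the form $\Gamma_x$, and so is $S$. If $n\geqslant 8$, we cannot have $a,b\geqslant 3$, for then parts (3) and (2) of Lemma~\ref{numbers} would give
\begin{displaymath}
(a)\varphi\cdot(b)\varphi\leqslant 4\,(n-2)\varphi<2\,(n-1)\varphi.
\end{displaymath}
So one factor is $\Gamma_x$ on a set $\{x,y\}$, and the other is $N_{x,T}\cup\{\id\}$ on $X\setminus\{y\}$, with $|T|=(n-1)\alpha$. Hence $S=E_{x,T,y}$, and Theorem~\ref{second} holds for $X$.

We now deduce Theorem~\ref{main} for $X$. An almost null semigroup has at most $(n)\xi+1$ elements. By Lemma~\ref{numbers}(1), equality holds exactly for $N_{x,T}\cup\{\id\}$ with $|T|=(n)\alpha$. Every other commutative subsemigroup is covered by Theorem~\ref{second}. For $3\leqslant n\leqslant 6$ we have $2\,(n-1)\varphi=2^{n-1}>(n)\xi+1$, which gives (2). For $n\geqslant 7$ we have $2\,(n-1)\varphi<(n)\xi$ by Lemma~\ref{numbers}(2), which gives (3).
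\end{proof}

The gap between the two theorems is wide enough to show what a typical commutative transformation semigroup looks like.

\begin{corollary}
The proportion of commutative subsemigroups of $\T(X)$ that are almost null tends to $1$ as $n\to\infty$.
\end{corollary}

\begin{proof}
Let $n\geqslant 8$. A maximal commutative subsemigroup $M$ is its own centralizer. A map $\gamma$ centralizes $M$ if and only if, for every quadruple $(x,y,x',y')$ in the set $\{(x,y,x\beta,y\beta):x,y\in X,\ \beta\in M\}$, the equality $x\gamma=y$ implies $x'\gamma=y'$. So $M$ is determined by a subset of $X^4$, and there are at most $2^{n^4}$ choices for $M$.

A commutative subsemigroup that is not almost null lies in a maximal one that is not almost null. By Theorem~\ref{second}, there are therefore at most $2^{n^4+2(n-1)\xi+2}$ such subsemigroups. On the other hand, a semigroup $N_{x,T}$ of size $(n)\xi$ has $2^{(n)\xi-1}$ subsemigroups. By Lemma~\ref{numbers}(2), $(n)\xi-2\,(n-1)\xi\geqslant(n-1)\xi\geqslant 3^{n-4}$, so the ratio of the two counts tends to $0$.
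\end{proof}

\section{Commutative subsemigroups of the ideals of $\T(X)$}\label{sec:ideals}

Let $(n,r)\mu$ be the maximum size of a commutative subsemigroup of $J_r(X)$. Then $(n,1)\mu=1$, and $(n,r)\mu=(n)\varphi$ for $r\geqslant n$ by Theorem~\ref{main}. In the remaining range the natural candidates are $N_{x,T}$ and $\Gamma_x\cap J_r(X)$, of sizes $(n,r)\xi$ and $(n,r)\sigma$. For $n\geqslant 7$ the first is larger, by Lemma~\ref{numbers}(2) if $r\geqslant 3$, and because $2^{n-2}>n$ if $r=2$. For $n\leqslant 6$ the sizes are as follows.
\begin{displaymath}
\begin{array}{c|c|cc|ccc|cccc}
n&3&4&4&5&5&5&6&6&6&6\\
r&2&2&3&2&3&4&2&3&4&5\\ \hline
(n,r)\xi&2&4&4&8&9&9&16&27&27&27\\
(n,r)\sigma&3&4&7&5&11&15&6&16&26&31
\end{array}
\end{displaymath}

\begin{theorem}\label{ideals}
Let $2\leqslant r\leqslant n-1$. Then $(n,r)\mu=\max\{(n,r)\xi,(n,r)\sigma\}$. The commutative subsemigroups of $J_r(X)$ of this size are:
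\begin{enumerate}
\item for $(n,r)\in\{(3,2),(4,3),(5,3),(5,4),(6,5)\}$, the semigroups $\Gamma_x\cap J_r(X)$;
\item for $(n,r)=(4,2)$, the semigroups $\Gamma_x\cap J_2(X)$ and the semigroups $N_{x,T}$ with $|T|=2$;
\item in all other cases, the semigroups $N_{x,T}$ with $|T|=\min\{r,(n)\alpha\}$.
\end{enumerate}
\end{theorem}

\begin{proof}
We use induction on $n$. Let $S$ be a commutative subsemigroup of $J_r(X)$. If all its idempotents have rank $1$, then Lemma~\ref{constant} and Theorem~\ref{nilrank} show that $|S|\leqslant(n,r)\xi$, with equality only for the semigroups $N_{x,T}$ with $|T|=\min\{r,(n)\alpha\}$. So assume that $S$ contains an idempotent of rank $a$, where $2\leqslant a\leqslant r$. In view of the comparison above, it is enough to prove one of the following statements:
\begin{enumerate}
\item[(i)] $|S|<(n,r)\xi$;
\item[(ii)] $|S|\leqslant(n,r)\sigma$, with equality only if $S=\Gamma_x\cap J_r(X)$ for some $x$.
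\end{enumerate}
We use the notation of Section~\ref{sec:split} for this idempotent, and put $b=n+1-a$. Then $2\leqslant a,b\leqslant n-1$. By Proposition~\ref{split}(3), the elements of $S'$ and $S''$ have rank at most $r$.

\emph{Case 1: $n\geqslant 7$ and $r\geqslant 3$.} For $2\leqslant m<n$ we have $(m,r)\mu\leqslant(m,r)\varphi$, by the induction hypothesis if $r<m$ and by Theorem~\ref{main} otherwise. Proposition~\ref{split} and Lemma~\ref{numbers} now give
\begin{displaymath}
|S|\leqslant(a,r)\varphi\cdot(b,r)\varphi\leqslant 2\,(n-1,r)\varphi<(n,r)\xi,
\end{displaymath}
so (i) holds.

\emph{Case 2: $n\leqslant 6$ and $r=n-1$.} Here $\id\notin S$ and $(n,r)\sigma=2^{n-1}-1$. Applying Theorem~\ref{main} to $S\cup\{\id\}$ gives (ii). This case includes the base $n=3$ of the induction.

\emph{Case 3: $r=2$ and $n\geqslant 4$, or $(n,r)\in\{(5,3),(6,3),(6,4)\}$.} For $i\geqslant 1$, let $f_i=|S'\cap J_i(Y)|$ and $g_i=|S''\cap J_i(Z)|$, and put $g_0=0$. Each of these intersections is empty or a commutative semigroup, so $f_i\leqslant(a,i)\mu$ and $g_i\leqslant(b,i)\mu$. By the induction hypothesis and Theorem~\ref{main},
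\begin{equation}\label{small}
(m,i)\mu=(m,i)\sigma\qquad\text{for all }i\geqslant 1\text{ and }2\leqslant m\leqslant\min\{4,n-1\}.
\end{equation}
This applies to $m=a$, since $a\leqslant r\leqslant 4$. By Proposition~\ref{split}(3), if $\beta\in S$ and $\beta''$ has rank $r+1-i$, then $\beta'$ has rank at most $i$. Hence
\begin{equation}\label{convolution}
\begin{split}
|S|&\leqslant\sum_{i=1}^{r}f_i\,(g_{r+1-i}-g_{r-i})\\
&\leqslant\sum_{i=1}^{r}(a,i)\sigma\cdot(g_{r+1-i}-g_{r-i})
=\sum_{j=0}^{a-1}\binom{a-1}{j}g_{r-j}.
\end{split}
\end{equation}

Suppose that $b\geqslant 5$. Then $a=2$ and $n\geqslant 6$, and \eqref{convolution} gives $|S|\leqslant(n-1,r)\mu+(n-1,r-1)\mu$. By the induction hypothesis, this bound is $2^{n-3}+1$ for $r=2$, it is $11+8$ for $(n,r)=(6,3)$, and it is $15+11$ for $(n,r)=(6,4)$. These numbers are less than $2^{n-2}$, $27$ and $27$ respectively, so (i) holds.

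Suppose that $b\leqslant 4$. By \eqref{small}, \eqref{convolution} and Vandermonde's identity,
\begin{displaymath}
|S|\leqslant\sum_{j=0}^{a-1}\binom{a-1}{j}\,(b,r-j)\sigma=(n,r)\sigma.
\end{displaymath}
This gives (i) unless $(n,r)$ is $(4,2)$ or $(5,3)$. In those two cases we prove (ii), so assume that $|S|=(n,r)\sigma$. Then $|S''|=g_r=(b,r)\sigma$, and $(b,r)$ is one of $(3,2)$, $(4,3)$ and $(3,3)$. By the induction hypothesis or Theorem~\ref{main}, $S''=\Gamma_*\cap J_r(Z)$. This semigroup has elements of every rank from $1$ to $r$, so all the differences $g_{r+1-i}-g_{r-i}$ are positive. Equality in \eqref{convolution} therefore forces $f_i=(a,i)\sigma$ for $1\leqslant i\leqslant r$. So $S'$ contains a constant map and has $2^{a-1}$ elements, and by Theorem~\ref{main} it consists of idempotents. Since $S$ embeds in $S'\times S''$, it too consists of idempotents. Lemma~\ref{semilattice} now gives (ii).
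\end{proof}

\section{Partial transformations and commuting graphs}\label{sec:cor}

Let $\mathcal{P}(X)$ be the semigroup of partial transformations of $X$. Sending every point where a partial map is undefined to a new point $\infty$ identifies $\mathcal{P}(X)$ with the stabilizer of $\infty$ in $\T(X\cup\{\infty\})$, and raises every rank by $1$. The semigroups in Theorems~\ref{main} and~\ref{ideals}, taken on $X\cup\{\infty\}$, lie in this stabilizer exactly when $x=\infty$. This proves the following result, which was obtained for $\mathcal{P}(X)$ with $n\leqslant 5$ in \cite{Pau}.

\begin{corollary}\label{partial}
The maximum size of a commutative subsemigroup of $\mathcal{P}(X)$ is $(n+1)\varphi$.
\begin{enumerate}
\item For $n\leqslant 5$ it is $2^n$, and it is attained only by the semigroup of restrictions of the identity.
\item For $n\geqslant 6$ it is $(n+1)\xi+1$. It is attained exactly by the semigroups formed by $\id$ and all partial maps from $X\setminus B$ to $B$, where $B\subseteq X$ and $|B|=(n+1)\alpha-1$.
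\end{enumerate}
For $1\leqslant r\leqslant n-1$, the maximum size of a commutative semigroup of partial transformations of rank at most $r$ is $\max\{(n+1,r+1)\xi,(n+1,r+1)\sigma\}$.
\end{corollary}

The \emph{commuting graph} of a non-commutative semigroup has the non-central elements as vertices, with two distinct vertices adjacent when they commute. A clique of maximum size, together with the centre, is a commutative subsemigroup of maximum size, and conversely. A non-empty partial map that commutes with all the constant maps in $\T(X)$ is the identity. So the centre of $\T(X)$ is $\{\id\}$, the centre of $\mathcal{P}(X)$ is $\{\emptyset,\id\}$, and the centre of $J_r(X)$ is empty for $r<n$. Theorems~\ref{main} and~\ref{ideals} and Corollary~\ref{partial} therefore give our final result.

\begin{corollary}
The clique number of the commuting graph of
\begin{enumerate}
\item $\T(X)$ is $2^{n-1}-1$ for $2\leqslant n\leqslant 6$, and $(n)\xi$ for $n\geqslant 7$;
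\item $\mathcal{P}(X)$ is $2^n-2$ for $2\leqslant n\leqslant 5$, and $(n+1)\xi-1$ for $n\geqslant 6$;
\item $J_r(X)$ is $\max\{(n,r)\xi,(n,r)\sigma\}$ for $1\leqslant r\leqslant n-1$.
\end{enumerate}
\end{corollary}

\end{document}
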